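\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{Decomposing large complete equipartite multigraphs\\ into cycles of arbitrary lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if the complete equipartite multigraph $\lambda K_{n\times m}$ has at least five parts and sufficiently many vertices, then it can be decomposed into cycles of any lengths between $3$ and $mn$ that have the correct sum (plus a 1-factor if the degree is odd). The bound on the number of vertices depends neither on $\lambda$ nor on the lengths. In addition, we extend the detachment theorem of Bahmanian and \v{S}ajna for all $m$ and $n$.
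\end{abstract}

\section{Introduction}

A {\em $(c_1,\dots,c_k)$-cycle decomposition} of a regular multigraph is a partition of its edge set into cycles of lengths $c_1,\dots,c_k$, together with a 1-factor when the degree is odd. Bryant, Horsley, and Pettersson \cite{BHP} proved Alspach's conjecture that the obvious conditions suffice for such a decomposition of $K_n$. Bryant, Horsley, Maenhaut, and Smith \cite{BHMS} then settled the question for $\lambda K_n$. Let $\lambda K_{n\times m}$ be the complete multipartite multigraph with $n$ parts of size $m$ and edge multiplicity $\lambda$. Bahmanian and \v{S}ajna \cite{BS} posed the following problem.

\begin{problem}\label{prob}
For which $c_1,\dots,c_k$ does $\lambda K_{n\times m}$ have a $(c_1,\dots,c_k)$-cycle decomposition?
\end{problem}

When there are no cycles of length 2, the obvious necessary conditions for $n\ge3$ are
\begin{description}
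\item[(C1)] $3\le c_i\le mn$ for all $i$; and
\item[(C2)] $\sum_{i=1}^k c_i=mn\lfloor \lambda m(n-1)/2\rfloor$.
\end{description}

Most earlier work concerns cycles of a single length. For simple graphs of even degree, that case is solved for at most five parts (see \cite{BCS}) and for certain special lengths (see the account in \cite{BS}). For variable lengths, Horsley \cite{Hor} treated complete bipartite graphs when no cycle is longer than the smaller part or than three times the second longest cycle, and this was extended to multigraphs in \cite{ACH}. For general $n$, the closest result is the following; a resolvable version appears in \cite{BS2}.

\begin{theo}[\cite{BS}]\label{old}
If $\lambda mK_n$ has a $(c_1,\dots,c_k)$-cycle decomposition, then $\lambda K_{n\times m}$ has a $(c_1m,\dots,c_km)$-cycle decomposition.
\end{theo}

The asymptotic solutions of the Oberwolfach problem \cite{GJKKO,KS} are also related, but they require the cycles to be grouped into 2-factors, which is impossible for many lists of lengths. Our main result places no restriction on the lengths beyond (C1) and (C2).

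\begin{theo}\label{main}
There is an absolute constant $N_0$ with the following property. Let $\lambda\ge1$, $n\ge5$, $mn\ge N_0$, and $c_1,\dots,c_k\ge3$. Then $\lambda K_{n\times m}$ has a $(c_1,\dots,c_k)$-cycle decomposition if and only if {\rm (C1)} and {\rm (C2)} hold.
\end{theo}

In particular, this solves the single-length problem for all but finitely many graphs $K_{n\times m}$ with $n\ge5$. Theorem~\ref{main} does not cover $n\le4$, small orders, or cycles of length 2, and we obtain no explicit value of $N_0$. Our second result applies to some of these remaining cases. For $d=m$ it is Theorem~\ref{old} with $\lambda m$ even.

\begin{theo}\label{second}
Let $d$ be a divisor of $m$ such that $\lambda d$ is even. If $(\lambda m^2/d)K_n$ has a $(c_1,\dots,c_k)$-cycle decomposition, then $\lambda K_{n\times m}$ has a $(c_1d,\dots,c_kd)$-cycle decomposition.
\end{theo}

Section 2 collects our tools. In Section 3 we construct exact decompositions into long cycles with prescribed vertex sets. Section 4 proves Theorem~\ref{main}; the main step there uses detachment to trade cycles of intermediate length for long cycles in a smaller graph. Section 5 proves Theorem~\ref{second}.

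\section{Preliminaries}

Graphs are simple unless they are called multigraphs, and are {\em even} if all degrees are even. We write $e(H)$ for the number of edges of $H$, and $e_H(A,B)$ for the number of pairs $(u,v)\in A\times B$ such that $uv$ is an edge or arc. The notation $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$. The constant implied in an expression such as $O(\alpha N)$ may depend on constants chosen before $\alpha$. The order $N$ is always large compared with all constants. The properties we claim for random choices hold with high probability by the Chernoff--Hoeffding bounds and a union bound.

In Sections 2 and 4 we have $n\ge5$, $N=mn$, and $G=K_{n\times m}$. The vertex set is $V=\mathbb Z_N$, the parts are the residue classes modulo $n$, and intervals are cyclic. We work in two settings at once:
\begin{description}
\item[(I)] $n$ is fixed, and all constants may depend on $n$;
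\item[(II)] $1/n$ is small compared with all constants, and $m$ is arbitrary.
\end{description}
Setting (II) will give Theorem~\ref{main} for all $n\ge n_0$, and setting (I) deals with each of the finitely many smaller $n$.

A {\em list} is a multiset of integers between $3$ and $N$, and its {\em weight} is its sum. A graph is {\em decomposed by} a list if it is decomposed into cycles of those lengths. A {\em track} is a list that either is a single entry of at least $N/3$, or has all entries below $N/3$ and weight in $[N/3,2N/3)$. We identify a track with the corresponding 2-regular graph. Every list splits into tracks and a remainder of weight less than $N/3$.

We use three substantial results. A digraph of order $M$ is a {\em robust $(\nu,\tau)$-outexpander} if, for each vertex set $S$ with $\tau M\le|S|\le(1-\tau)M$, at least $|S|+\nu M$ vertices have at least $\nu M$ in-neighbours in $S$.

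\begin{theo}[\cite{KOT,KO}]\label{KO}
Let $1/M\ll\nu\ll\tau\ll\alpha$, and let $D$ be a robust $(\nu,\tau)$-outexpander of order $M$ with all in- and out-degrees at least $\alpha M$. Then $D$ has a Hamilton cycle. If $D$ is regular, then it has a decomposition into Hamilton cycles.
\end{theo}

A graph of order $M$ is {\em $(\eps,p)$-quasirandom} if all degrees are $(p\pm\eps)M$ and any two vertices have $(p^2\pm\eps)M$ common neighbours. A bipartite graph is {\em $(\eps,p)$-super-regular} if each vertex is adjacent to a proportion $p\pm\eps$ of the opposite side, and the density is $p\pm\eps$ between any two sets containing at least a proportion $\eps$ of their respective sides. The next statement is a special case of the theorems of Ehard and Joos, which strengthen those of Kim, K\"uhn, Osthus, and Tyomkyn \cite{KKOT}.

\begin{theo}[\cite{EJ}]\label{EJ}
Let $1/M\ll\eps\ll\alpha\le p,1/r$ with $r\ge2$, and let $\mathcal F$ be a family of at most $M/\alpha$ graphs of maximum degree at most $2$.
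\begin{enumerate}
\item Let $H$ be $(\eps,p)$-quasirandom of order $M$. Assume that the members of $\mathcal F$ have order at most $M$ and have $e\le(1-\alpha)e(H)$ edges in total. Then they have edge-disjoint copies in $H$ that use $2e/M\pm\alpha M$ edges at each vertex.
\item Let $H$ be $r$-partite, with classes $X_1,\dots,X_r$ of size $(1\pm\eps)M$ and all pairs of classes $(\eps,p)$-super-regular. Assume that each member of $\mathcal F$ is properly $r$-coloured with $|X_j|$ vertices of colour $j$, and that in total at most $(1-\alpha)pM^2$ edges join any two colours. Then they have edge-disjoint copies in $H$ that use $D_j/M\pm\alpha M$ edges at each vertex of $X_j$, where $D_j$ is the sum of the degrees of all vertices of colour $j$.
\end{enumerate}
\end{theo}

\begin{theo}[\cite{GKLMO,DP}]\label{threshold}
Let $F$ be a $2$-regular graph. If $N$ is sufficiently large, then every even graph $H$ of order $N$ with minimum degree at least $0.79N$ and $e(F)\mid e(H)$ has a decomposition into copies of $F$.
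\end{theo}

The preprint \cite{DP} is needed only for $n=5$. By \cite{GKLMO,DP21}, Theorem~\ref{threshold} holds with $0.83$ in place of $0.79$, and this is enough for $n\ge6$.

Call $S\subseteq V$ {\em spread} if $|S|\ge N/3$ and each part contains at most $0.21|S|$ of its vertices. Every interval of size at least $N/3$ is spread, and stays so if at most $N/500$ of its vertices are replaced. The next proof is the swapping argument of Sauer and Spencer \cite{SS}.

\begin{lemma}\label{greedy}
Let $H\subseteq G$ with $\Delta(G-H)\le N/300$. Let $S$ be spread, let $F$ be $2$-regular of order $|S|$, and let $I$ be a set of at most $N/1000$ disjoint pairs in $S$. Then there is a copy of $F$ on $S$ that contains the pairs of $I$ as edges and has all its other edges in $H$.
\end{lemma}

\begin{proof}
Map an induced matching of $F$ onto $I$, and call its vertices fixed. Extend this to a bijection $V(F)\to S$ under which as few as possible of the other edges are {\em bad}, that is, mapped to non-edges of $H$. A bad edge has an end $u$ that is not fixed. Each vertex of $S$ has at most $0.22|S|$ non-neighbours in $S$, counting itself. Since $4\cdot0.22|S|+2|I|<|S|$, there is a vertex $v$, not fixed, such that the image of each of $u,v$ is adjacent to the images of both neighbours of the other. Exchanging the images of $u$ and $v$ reduces the number of bad edges, a contradiction.
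\end{proof}

\begin{lemma}\label{ham}
Let $1/M\ll\eps\ll q$. Let $D$ be a digraph of order $M$ with a subdigraph $D'$ of order at least $(1-\eps)M$. Assume that all in- and out-degrees in both are at least $0.6qM$, and that $e_{D'}(A,B)\le q|A||B|+\eps M^2$ for all $A,B$. Then $D$ has a Hamilton cycle, and a Hamilton decomposition if it is regular.
\end{lemma}

\begin{proof}
Take $\eps\ll\nu\ll\tau\ll q$ and a set $S$ with $\tau M\le|S|\le(1-\tau)M$. Let $S'=S\cap V(D')$, let $B$ be the set of vertices with at least $\nu M$ in-neighbours in $S'$ in $D'$, and let $B'=V(D')\setminus B$. Counting arcs with tail in $S'$ gives $0.6qM|S'|\le q|S'||B|+(\eps+\nu)M^2$, so $|B|\ge0.59M$. If $|S|\ge0.55M$, then counting arcs with head in $B'$ gives $(0.6q-\nu)M|B'|\le0.45qM|B'|+\eps M^2$, so $|B'|\le\nu M$. In all cases $|B|\ge|S|+\nu M$, and Theorem~\ref{KO} applies.
\end{proof}

\begin{lemma}\label{link}
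Let $\eps\ll\zeta$. Consider a multiset of pairs of vertices from a set of size $N$, with each vertex in at most $\eps N$ pairs. Assume each pair $uv$ has at least $\zeta N$ candidate vertices $w$. Then a candidate can be chosen for each pair so that the paths $uwv$ are edge-disjoint and their union has maximum degree at most $3\sqrt\eps N$.
\end{lemma}

\begin{proof}
Choose greedily. Avoid the at most $\sqrt\eps N$ vertices already chosen $\sqrt\eps N$ times, and the at most $6\sqrt\eps N$ vertices joined to $u$ or $v$ by an earlier path.
\end{proof}

Our last tool is a form of the connectivity argument in the amalgamation--detachment technique of Hilton \cite{Hil}, which also underlies \cite{BS}.

\begin{lemma}\label{merge}
Let a multigraph be decomposed into $2$-regular subgraphs $F_1,\dots,F_k$. Let $B$ be an independent set such that each vertex $u\notin B$ is joined to every vertex of $B$ by the same number $\mu(u)$ of edges. Assume that each $F_i$ contains all or none of $B$. Then the decomposition can be changed, keeping each $V(F_i)$ and each $F_i-B$, so that $B$ lies on one cycle in every $F_i$ that contains it.
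\end{lemma}

\begin{proof}
Among all such decompositions take one with the fewest cycles, and suppose that $w,w'\in B$ lie on different cycles of some $F_i$. In each $F_j$ containing $B$, deleting $w$ and $w'$ from the cycles through them leaves two paths, possibly trivial. Represent each of these paths by an edge or loop joining its ends. In the resulting multigraph each vertex $u$ has degree $2\mu(u)$, so we can orient the edges so that $u$ has in- and out-degree $\mu(u)$. Rejoin the tail of each path to $w$ and its head to $w'$. The two paths in each $F_j$ now lie on one cycle, so the total number of cycles has decreased, a contradiction.
\end{proof}

\section{Long cycles with prescribed vertex sets}

In the next theorem, most of each cycle is supplied by a Hamilton decomposition. The rest is embedded beforehand and then contracted to a single vertex, a device similar to the fictive edges of \cite{CKLOT}.

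\begin{theo}\label{core}
Let $1/N\ll\eps\ll p,1/b$, where $p\le1$, and let $10^5\le s\le b-100$. Let $H$ be a graph of order $N$ whose vertices are partitioned into blocks $U_1,\dots,U_b$ of size $N/b\pm\eps N$, and write $U_T=\bigcup_{a\in T}U_a$. Assume that
\begin{description}
\item[(Q1)] for some $\bar p\in[0.75p,p]$, each vertex has $\bar pN/b\pm\eps N$ neighbours in each block;
\item[(Q2)] any two vertices have at least $p^2N/(2b)$ common neighbours in each block; and
\item[(Q3)] $e_H(A,B)\le p|A||B|+\eps N^2$ for all $A,B$.
\end{description}
For $i=1,\dots,k$, let $T_i$ and $P_i$ be disjoint subsets of $\{1,\dots,b\}$ of sizes $s$ and $100$. Let $M_i\subseteq U_{P_i}$ meet at most two blocks, and let $S_i=U_{T_i}\cup(U_{P_i}\setminus M_i)$. Assume that
\begin{description}
\item[(S1)] each $s$-set occurs $k/\binom bs\pm\eps N$ times as $T_i$, and each $100$-set occurs $k/\binom b{100}\pm\eps N$ times as $P_i$;
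\item[(S2)] for some $\mu$, and for every $100$-set $P$ and $v\in U_P$, there are $\mu\pm\eps N$ indices $i$ with $P_i=P$ and $v\in M_i$; and
\item[(S3)] each vertex $v$ lies in exactly $d_H(v)/2$ of the sets $S_i$.
\end{description}
Then $H$ has a decomposition into cycles with vertex sets $S_1,\dots,S_k$.
\end{theo}

\begin{proof}
Choose an integer $K$ with $\eps\ll1/K\ll p,1/b$. Call a quantity {\em negligible} if its absolute value is at most $\eps'N$, where $\eps'\to0$ as $\eps\to0$ with $p,b,K$ fixed. By (Q1) and (S3), $pN/3\le k\le pbN/s$.

\step{Step 1: terminals.} For each $s$-set $T$, divide the indices with $T_i=T$ as evenly as possible into $K$ {\em batches}. For a batch $J$, write $T_J$ for this set. All batches have the same size up to a negligible error, and $|J|=O(N/K)$. Give each batch two {\em terminals} $x_J,y_J\in U_{T_J}$, all distinct, and let $Y$ be the set of terminals. Its size is bounded.

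For each $i\in J$ choose edges $x_Jx_i$ and $y_Jy_i$, where $x_i,y_i$ are distinct vertices of $U_{P_i}\setminus(M_i\cup Y)$. By (Q1) all these edges can be distinct. Delete them. A terminal loses $O(N/K)$ edges, and any other vertex loses at most $|Y|$. The $i$th cycle will consist of these two edges, an $x_i$--$y_i$ path $Q_i$ with vertex set $U_{P_i}\setminus M_i$, and an $x_J$--$y_J$ path with vertex set $U_{T_J}$.

\step{Step 2: the paths $Q_i$.} We distribute the remaining edges among graphs $R_J$ on $U_{T_J}$, one for each batch, and {\em pools} on $U_P$, one for each $100$-set $P$. All choices are independent and uniform. An edge inside $U_a$ goes to a random $R_J$ with $a\in T_J$. An edge between different blocks $U_a,U_{a'}$ goes, with probability $1/2$, to a random $R_J$ with $a,a'\in T_J$, and is then called {\em direct}. Otherwise it goes to a random pool with $a,a'\in P$.

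Let $q=p/\big(2\binom{b-2}{98}\big)$. The number of indices with a given $P_i$ is at most
\[
\frac{pbN}{s\binom b{100}}+\eps N=\frac{19800\,qN}{s(b-1)}+\eps N\le\frac{qN}{4b}.
\]
We find the paths $Q_i$ one at a time, each in the pool of $P_i$. For any vertex of $U_{P_i}$, at least $97$ blocks of $U_{P_i}$ neither contain it nor meet $M_i$. So it has at least $72qN/b$ pool-neighbours in $U_{P_i}\setminus M_i$, and earlier paths use at most $qN/(2b)$ of these edges. Hence the unused pool edges on $U_{P_i}\setminus M_i$ form a graph with minimum degree at least $0.7q$ times its order. It inherits (Q3) with $q$ in place of $p$.

Replace each edge of this graph by two opposite arcs. Then replace $x_i,y_i$ by one vertex that has the out-neighbours of $x_i$ and the in-neighbours of $y_i$. Lemma~\ref{ham} gives a Hamilton cycle, and hence $Q_i$.

\step{Step 3: approximate degrees.} Send each unused edge in the pool of $P$ to a uniformly random $R_J$ with $P\subseteq T_J$. Define $f_J(x_J)=f_J(y_J)=|J|$, and $f_J(v)=2|J|$ for the other vertices of $U_{T_J}$. By (S3),
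\begin{equation}\label{sum}
\sum_J\big(d_{R_J}(v)-f_J(v)\big)=0\quad\mbox{for every vertex }v,
\end{equation}
where the sum is over the batches with $v\in U_{T_J}$.

By (Q1), (S1), and (S2), the number of unused edges at a non-terminal in a pool containing it is, up to a negligible error, independent of the vertex and the pool. The distribution of edges is symmetric in the blocks. Thus, up to a negligible error, $d_{R_J}(v)$ is independent of $J$ and of $v\in U_{T_J}\setminus Y$. The same is true of $f_J(v)$, so (\ref{sum}) shows that $d_{R_J}(v)-f_J(v)$ is negligible. For a terminal $v$, the same calculation shows that the sum of these differences over the $K$ batches with a given $T_J$ is $O(N/K)$.

\step{Step 4: exact degrees.} We now move edges between the graphs $R_J$ so that $d_{R_J}=f_J$. All moves preserve (\ref{sum}). First, if $x_Jy_J$ is an edge of $R_J$, move it to another batch with the same set $T_J$. After this, edges inside $Y$ are not moved.

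Let $v\in U_a$ be a terminal. For each $s$-set $T$ containing $a$, the batches with $T_J=T$ together have at least $\zeta N$ edges from $v$ to $U_a\setminus Y$, where $\zeta>0$ depends only on $p$ and $b$. By moving such edges, we make the total degree of $v$ correct for every $T$. We then redistribute the edges at $v$ among the $K$ batches belonging to each $T$. Doing this for every terminal makes all degrees on $Y$ correct, and changes other degrees by at most $|Y|$.

Next, let $\sigma(J,a)$ be the sum of $d_{R_J}(v)-f_J(v)$ over $v\in U_a\setminus Y$. We make all these numbers even. As $\sum_v f_J(v)$ is even, so is $\sum_a\sigma(J,a)$. Hence there is a graph $\Gamma_J$ on $T_J$ whose vertices of odd degree are those $a$ with $\sigma(J,a)$ odd. By (\ref{sum}), the sum modulo 2 of all the $\Gamma_J$ is an even graph, and hence a sum of triangles. Add each of these triangles, modulo 2, to some $\Gamma_J$ whose vertex set contains it. Each pair $aa'$ now lies in an even number of the $\Gamma_J$. Pair up these batches, and within each pair move one edge between $U_a\setminus Y$ and $U_{a'}\setminus Y$ from one batch to the other. This makes every $\sigma(J,a)$ even.

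Finally, fix a block $U_a$ and a batch $J_0$ with $a\in T_{J_0}$. Treat each other batch $J$ with $a\in T_J$ in turn, using only edges inside $U_a\setminus Y$. Move $|\sigma(J,a)|/2$ edges between $R_J$ and $R_{J_0}$ to make $\sigma(J,a)=0$. Both graphs have $\Omega(N^2)$ edges there, so by Vizing's theorem the moved edges can be taken from a negligible number of matchings. Now match each unit of excess degree in $R_J$, at a vertex $u$, with a unit of deficit, at a vertex $v$. By (Q2) and the random distribution, there are $\Omega(N)$ vertices $w\in U_a\setminus Y$ with $uw\in R_J$ and $vw\in R_{J_0}$. Choose one for each pair by Lemma~\ref{link}, and exchange $uw$ and $vw$ between the two graphs.

This corrects $R_J$ on $U_a$, and moves a negligible number of edges at each vertex. Once all $J\ne J_0$ are treated, $R_{J_0}$ is correct on $U_a$ by (\ref{sum}). Repeating this for each block gives $d_{R_J}=f_J$ for all $J$.

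\step{Step 5: Hamilton paths.} Fix $J$. Orient the edges of $R_J$ at terminals so that all edges at $x_J$ leave it, all edges at $y_J$ enter it, and every other terminal has equal in- and out-degree. Orient the direct edges between non-terminals at random. Orient the remaining edges so that they contribute an imbalance of at most 1 at each vertex.

At the non-terminals, the differences between out- and in-degree are even and negligible, and they sum to zero. By (Q2), for any two non-terminals $u,v$ there are $\Omega(N)$ directed paths $uwv$ consisting of randomly oriented edges. Reversing such a path reduces the difference at $u$ by 2 and increases that at $v$ by 2. So by Lemma~\ref{link} we can remove all imbalances, reversing a negligible number of arcs at each vertex.

Identifying $x_J$ and $y_J$ gives a $|J|$-regular digraph $D$. Let $D'$ be its subdigraph of direct edges between non-terminals. By (Q1) and (Q3), Lemma~\ref{ham} applies with $p/\big(4K\binom{b-2}{s-2}\big)$ in the role of $q$. Thus $R_J$ decomposes into $|J|$ Hamilton paths from $x_J$ to $y_J$. Assigning one to each $i\in J$ completes the cycles.
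\end{proof}

\section{Proof of the main result}

We first prove three lemmas, for lists with substantial weight in long, intermediate, and bounded entries, respectively.

\begin{lemma}\label{long}
Let $\eps\ll\theta<1/3$, and let $H\subseteq G$ be even with $\Delta(G-H)\le\eps N$. Consider a list of weight $e(H)$. If its entries that are at least $\theta N$ have weight at least $\theta N^2$, and so do its entries that are at most $(1-\theta)N$, then the list decomposes $H$.
\end{lemma}

\begin{proof}
Choose constants $\eps\ll\alpha\ll\xi\ll p\ll1/b\ll\theta$. For some integer $t$ with $\theta b\le t\le b$, the entries in $[(t-\frac32)N/b,\,tN/b]$ that are also at most $(t-\frac12)N/b$ if $t<b$ have weight at least $\theta N^2/b$. From these choose a sublist $\mathcal A$ of weight $pN^2\pm N$. From the other entries that are at most $(1-\theta)N$, form a family $\mathcal B$ of $\lceil\xi N\rceil$ tracks. Each has order at most $(1-\theta)N$. Let $\mathcal C$ be the rest of the list.

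\step{Embedding $\mathcal C$.} Define $\rho$ so that $\mathcal C$ has weight $(1-2\alpha)(1-\rho)e(G)$. Then $p\le\rho\le3p$. Form $R$ by taking each edge of $G$ independently with probability $\rho$. Group $\mathcal C$ into tracks and a remainder, and embed these in $H-R$ by Theorem~\ref{EJ}.

In setting (II), part 1 of that theorem applies directly. In setting (I), add isolated vertices to give each graph order $N$, and colour it properly with $n$ classes of size $m$ by the Hajnal--Szemer\'edi theorem. Permute its colours at random, independently for each graph. All pairs of colours then receive the same number of edges up to $o(N^2)$, and part 2 applies.

In either setting, the graph $H_1$ of unused edges of $H$ is even, and differs from $R$ in $O(\alpha N)$ edges at each vertex.

\step{Choosing vertex sets.} Partition $V$ at random into $b$ blocks whose sizes differ by at most 1. For each entry $c_i$ of $\mathcal A$, choose uniformly at random disjoint sets $T_i,P_i$ of sizes $t-100$ and $100$. Then choose two random blocks of $U_{P_i}$, and a random subset $M_i$ of their union of size $|U_{T_i\cup P_i}|-c_i$. The resulting sets $S_i$ have sizes $c_i$ and satisfy (S1) and (S2) with error $o(N)$. All vertices lie in the same number of them up to $o(N)$.

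Let $x(v)=d_{H_1}(v)/2-|\{i:v\in S_i\}|$. The numbers $x(v)$ sum to the weight of $\mathcal B$, and each is within $O(\alpha N)$ of their average. For each $F\in\mathcal B$, choose a uniformly random set $S_F$ of size $|V(F)|$. Each $v$ lies in $x(v)\pm O(\alpha N)$ of these sets. For any two vertices $u,v$, at least $\theta\xi N/4$ of the sets contain $u$ but not $v$.

While some $u$ lies in too many sets and some $v$ in too few, replace $u$ by $v$ in a set that contains $u$ but not $v$ and has been changed fewer than $\sqrt\alpha N$ times. Such a set exists: each vertex is involved in $O(\alpha N)$ changes, and only $O(\sqrt\alpha N)$ sets reach the limit. In the end, each $v$ lies in exactly $x(v)$ of the sets $S_F$.

\step{Embedding $\mathcal B$ and $\mathcal A$.} Embed the tracks $F\in\mathcal B$ one at a time on their sets $S_F$, using Theorem~\ref{EJ} for a single graph. This is possible because $S_F$ differs from a random set in $O(\sqrt\alpha N)$ vertices, and the unused edges of $H_1$ differ from $R$ in $O(\xi N)$ edges at each vertex. In setting (I), the required colouring of $F$ comes from a copy of $F$ in $G[S_F]$, which exists by Lemma~\ref{greedy}.

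The remaining graph satisfies (S3) by the definition of $x(v)$. Being close to $R$, it also satisfies (Q1)--(Q3), with $\rho$ in place of $p$, with $\bar p=\rho(1-1/n)$, and with $O(\xi)$ in place of $\eps$. Theorem~\ref{core} now decomposes it by $\mathcal A$.
\end{proof}

\begin{lemma}\label{medium}
Let $\gamma\ll1/L\ll\theta,1/C$, where $\theta<1/3$, and let $H\subseteq G$ be even with $\Delta(G-H)\le C$. Consider a list of weight $e(H)$. If its entries in $[L,\gamma N]$ have weight at least $\theta N^2$, and those greater than $\gamma N$ have weight at most $\gamma N^2$, then the list decomposes $H$.
\end{lemma}

\begin{proof}
Call the entries in $[L,\gamma N]$ {\em intermediate}, and choose $\delta$ with $1/L\ll\delta\ll\theta,1/C$. Take a set $W$ of even size $\delta N\pm2$ that meets as few parts as possible. Take a set $A$ of size $(1-\sqrt\delta)N\pm o(N)$ that avoids $W$ and all neighbours of $W$ in $G-H$, as follows.
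\begin{itemize}
\item In setting (I), $W$ lies in one part. Let $A$ contain the same even number of vertices from each part, and let $A^*$ be $A$ without the part containing $W$.
\item In setting (II), let $A$ have even size and avoid all parts meeting $W$, and let $A^*=A$.
\end{itemize}
In both settings $|A^*|$ is even and at least $0.7N$, and $A\setminus A^*$ is independent. The edges of $H$ between $W$ and $A$ are exactly those of the complete bipartite graph between $W$ and $A^*$. We reserve these edges, leaving an even graph. Let $Z=V\setminus(A\cup W)$. Then $|Z|\le\sqrt\delta N$, and any two vertices of $W$ have at least $\sqrt\delta N/2$ common neighbours in $Z$.

\step{Step 1: entries greater than $|A|$.} There are at most $2\gamma N$ of these. For each, greedily find an unused path that alternates between $Z$ and $W$, contains all of $W$, and has both ends in $Z$. Complete it to a cycle of the required length by Lemma~\ref{greedy}, taking for $I$ the pair of its ends.

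\step{Step 2: the other unreserved edges at $W\cup Z$.} We divide these edges into paths. Extend each edge inside $W$ at both ends by edges to $Z$, and pair the remaining edges at each vertex of $W$ into paths of length 2. Extend all these paths, and all edges inside $Z$, at both ends by edges to $A$. Then pair the remaining edges at each vertex of $Z$. The extensions can be chosen greedily, since at most $|W|$ are needed at a vertex of $W$ and at most $|W|+|Z|$ at a vertex of $Z$.

We obtain at most $\sqrt\delta N^2$ paths, called {\em links}, each of length at most 5 with both ends in $A$. A vertex of $A$ lies on at most $|Z|$ links, and every vertex lies on at most $N$.

Take intermediate entries $c$ one at a time until no link is left. Give each a maximal family of at most $\lfloor c/10\rfloor$ unused vertex-disjoint links. A link given to the last entry meets a link of every earlier entry whose family is not full. Thus at most $6N+1$ families are not full, and the entries used have weight at most $21\sqrt\delta N^2$.

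Complete each family to a cycle of length $c$, joining consecutive links by paths of length at least 2 in $A$. Choose the new vertices greedily, using only unused edges. Avoid the at most $\gamma N$ vertices already assigned to the current cycle, and the at most $21\delta^{1/4}N$ vertices that have been chosen $\delta^{1/4}N$ times. This is possible because any two vertices of $A$ keep more than $N/2$ common neighbours in $A$. The unused unreserved edges now form an even graph $H_1$ on $A$, with $\Delta(G[A]-H_1)\le3\delta^{1/4}N$.

\step{Step 3: passing to long cycles.} Divide the unused intermediate entries into {\em batches} of exactly $|A^*|/2$ entries, each batch lying in a range $[\ell,2\ell)$ with $\ell=2^jL$. The entries left over have weight at most $2\gamma N^2$. Hence the batches have total weight at least $0.9\theta N^2$, and the sum $\Lambda$ of their values $\ell$ lies between $0.9\theta N$ and $2N$. Partition $W$ into sets $B$, one for each batch, of even sizes $q=\ell|W|/\Lambda\pm2$. Then $\delta\ell/3\le q\le\ell/10$.

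Let $K=2\lceil150/\delta\rceil$. For each batch, remove from $H_1$ a $K$-regular graph $D$ on $A^*$, formed from Hamilton cycles given by Dirac's theorem. In total this removes at most $2KN/L$ edges at each vertex.

Give an entry $c$ of a batch the {\em nominal length} $c-2q-K$, which is at least $0.7c$. Group the nominal lengths of each batch into sums between $N/5$ and $N/2$. A batch gives at most $5\ell$ sums. Replace all batches by these sums, and retain the other unused entries. The weight of this new list is the number of remaining edges of $H_1$, and the sums have weight at least $\theta N^2/2$.

By Lemma~\ref{long}, with $\theta/2$ in place of $\theta$, the new list decomposes the remaining graph. Here the ambient graph is $G[A]$ in setting (I), and the complete graph on $A$ in setting (II). It remains to show that each batch decomposes the union of its at most $5\ell$ long cycles, its graph $D$, and the edges between $B$ and $A^*$.

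\step{Step 4: cutting the long cycles.} Fix a batch. On each of its long cycles, mark vertices that divide it into paths of the nominal lengths. The $K$ consecutive vertices starting at a mark form a {\em window}. Windows on the same cycle are disjoint, and each contains at least $K/2$ vertices of $A^*$.

If each window distributes one unit evenly over its vertices in $A^*$, then a vertex receives at most $10\ell/K$. By the integrality of flows, we can choose a vertex of $A^*$ in each window so that no vertex is chosen more than $10\ell/K+1$ times. Cut the cycles at the chosen vertices. Each entry $c$ receives a path of length $c-2q-z_c$, where $0<z_c<2K$, and the numbers $z_c$ sum to $K|A^*|/2=e(D)$.

The number $y(u)$ of these paths and edges of $D$ that end at $u\in A^*$ is even, and $y(u)\le K+20\ell/K+2\le q/2$. Create $(q-y(u))/2$ copies of the trivial path at $u$. There are then $q|A^*|/2$ paths altogether, counting the edges of $D$. To each entry $c$ assign its own path, $z_c$ edges of $D$, and $q-1-z_c$ trivial paths.

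We can make the $q$ paths assigned to each entry vertex-disjoint. The paths of an entry cover at most $2\ell$ vertices, and each vertex lies on at most $11\ell$ non-trivial paths. First assign the edges of $D$, minimizing the number of intersecting pairs within entries. Suppose an edge $e$ meets another path of its entry. At most $2\ell K$ edges of $D$ meet a path of this entry, and at most $22\ell\cdot2K$ belong to an entry having a path that meets $e$. Since $46K\ell<e(D)$, we can exchange $e$ with some other edge and reduce the number of intersecting pairs, a contradiction. Assign the trivial paths in the same way. At most $14\ell q$ exchanges are excluded, and there are at least $q|A^*|/4$ trivial paths.

\step{Step 5: detachment.} Each entry now has $2q$ path ends, and each $u\in A^*$ is an end $q$ times, where a trivial path counts twice. Represent each entry by two nodes, and join each node to $q$ of the entry's ends. This gives a $q$-regular bipartite multigraph. By K\"onig's theorem, it has a proper edge colouring with the vertices of $B$ as colours. Join each path end to its colour.

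This uses every edge between $B$ and $A^*$ once. Each entry $c$ receives a 2-regular graph with $c$ edges that contains $B$, and all of whose cycles meet $B$. Lemma~\ref{merge} turns all these graphs into cycles.
\end{proof}

\begin{lemma}\label{short}
Let $L\ge10^5$ and $C$ be fixed, and let $H\subseteq G$ be even with $\Delta(G-H)\le C$. Then $H$ is decomposed by every list of weight $e(H)$ whose entries that are at least $L$ have weight at most $10^{-4}N^2$.
\end{lemma}

\begin{proof}
Let $h=\lceil N^2/L^3\rceil$. Let $F$ be the 2-regular graph that has $\lfloor k_\ell/h\rfloor$ cycles of length $\ell$ for each $\ell<L$, where $k_\ell$ is the multiplicity of $\ell$ in the list. Then $F$ has order at most $L^3$, so there are boundedly many possibilities for it.

The entries not accounted for by $h$ copies of $F$ have weight at most $2\cdot10^{-4}N^2$. Group them into tracks and a remainder, and embed these by Lemma~\ref{greedy}. (To embed the remainder, temporarily add a cycle of length $\lceil N/3\rceil$.) This uses at most $N/500$ edges at each vertex. By Theorem~\ref{threshold}, the remaining graph decomposes into $h$ copies of $F$.
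\end{proof}

Call a multigraph on $V$ {\em admissible} if it has the following two properties. It is obtained from $G$ by deleting the edges of one subgraph of $G$ and adding those of another, both of maximum degree at most 7. Moreover, for some integer $h$, its degrees are $2h+2$ on an interval $X$, possibly empty, and $2h$ elsewhere.

\begin{theo}\label{layer}
An admissible multigraph $H$ is decomposed by every list of weight $e(H)$ that is a union of tracks.
\end{theo}

\begin{proof}
Let $b=10^5+100$ and $\eta\ll1/b$. Call an entry {\em large} if it exceeds $(1-\eta)N$. From each double edge of $H$ select one copy, and call it {\em extra}. The other edges form a subgraph of $G$.

\step{Case 1: the entries that are not large have weight at most $\eta N^2$.} Assign to the tracks consecutive intervals of the appropriate sizes, going repeatedly around $\mathbb Z_N$. Start at the first vertex of $X$, or anywhere if $X$ is empty, and take the large entries last. Each vertex $v$ lies in exactly $d_H(v)/2$ of these intervals. For a large entry $c_i$, let $M_i$ be the complement of its interval. The sets $M_i$ are consecutive intervals in the reverse direction, of total size at most $\eta N^2$. So each vertex lies in at most $\eta N+1$ of them.

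Alon's necklace theorem \cite{Alon} states that, given two continuous measures on an interval, $2(b-1)$ cuts suffice to share it among $b$ sets so that each receives a fraction $1/b$ of both measures. Apply it with one measure counting vertices and the other counting first vertices of non-empty sets $M_i$. After rounding, we have a partition of $V$ into at most $2b$ intervals, grouped into blocks $U_1,\dots,U_b$ of size $N/b\pm2b$. Up to $O(\eta N)$, each block contains the first vertices of equally many sets $M_i$.

Call the following tracks {\em exceptional}: those that are not large entries; the large entries for which $M_i$ meets more than one block; and $\lceil3\eta N\rceil$ further large entries. There are $O(\eta N)$ exceptional tracks. Each extra edge lies inside the intervals of at least $\eta N/2$ tracks of the last kind. We can therefore assign the extra edges greedily to these tracks, so that each receives a matching with at most $N/1000$ edges inside its interval. Embed all exceptional tracks on their intervals by Lemma~\ref{greedy}, covering the extra edges.

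The remaining graph is a subgraph of $G$ that misses $O(\eta N)$ edges at each vertex. Each block is a union of at most $2b$ intervals, so (Q1)--(Q3) hold with $p=1$, $\bar p=1-1/n$, and $\eps=O(\eta)$. For each remaining entry, choose $P_i$ uniformly among the $100$-sets with $M_i\subseteq U_{P_i}$, and let $T_i$ be its complement. Then (S1) and (S3) hold, and (S2) holds with $\mu=0$. Theorem~\ref{core} completes the decomposition.

\step{Case 2: the entries that are not large have weight greater than $\eta N^2$.} Split the extra edges into a bounded number of matchings with at most $N/1000$ edges each. Cover each matching by one track, using Lemma~\ref{greedy}. This leaves an even graph $H'\subseteq G$ with $\Delta(G-H')\le C$, for an absolute constant $C$, and uses weight $O(N)$.

Let $\theta=10^{-5}$ and $\gamma\ll1/L\ll\theta,\eta,1/C$. If the remaining entries greater than $\gamma N$ have weight at least $\gamma N^2$, apply Lemma~\ref{long} with $\gamma$ in the role of $\theta$. Otherwise, if those in $[L,\gamma N]$ have weight at least $\theta N^2$, apply Lemma~\ref{medium}. In the remaining case, apply Lemma~\ref{short}.
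\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is clear, so assume (C1) and (C2). Split the list into tracks $F_1,\dots,F_t$ and a remainder of weight $x<N/3$. Embed the remainder in $G$ on the vertex set $\{0,\dots,x-1\}$, placing each cycle on an interval and using only edges with difference 1 or 2. If $\lambda(N-m)$ is odd, then $N$ is even, and we add an edge-disjoint 1-factor, which exists by Dirac's theorem. Call the resulting graph $E_\lambda$. We must decompose $\lambda G-E_\lambda$ into $F_1,\dots,F_t$.

Let $E_0$ have no edges, and put $t_0=0$ and $t_\lambda=t$. For $0<a<\lambda$, choose $t_a$ so that
\[
e_a=a\,e(G)-\sum_{j\le t_a}e(F_j)\in[2N,3N).
\]
Construct $E_a\subseteq G$ with $e_a$ edges as follows. Take a 1-factor if $a(N-m)$ is odd. Then, by Lemma~\ref{greedy}, add three edge-disjoint cycles of nearly equal lengths on consecutive intervals starting at $0$.

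Each of $E_0,\dots,E_\lambda$ has maximum degree at most 7. The degrees of $E_a$ have the parity of $a(N-m)$, and are constant apart from an excess of 2 on an interval starting at $0$. Hence the multigraphs
\[
H_a=G-E_a+E_{a-1}\qquad(1\le a\le\lambda)
\]
are admissible. Their sum is $\lambda G-E_\lambda$, and $e(H_a)$ is the weight of the tracks $F_j$ with $t_{a-1}<j\le t_a$. Apply Theorem~\ref{layer} to each $H_a$. None of the constants depends on $\lambda$, so the result follows.
\end{proof}

\section{More cycle decompositions of $\lambda K_{n\times m}$}

In this section $m$ and $n$ are arbitrary, and cycles of length 2 are allowed. We use de Werra's theorem that every bipartite multigraph has, for each $r$, an $r$-edge-colouring in which the numbers of edges of any two colours at a vertex differ by at most 1 (see \cite[Theorem 2.2]{BS}).

\begin{proof}[Proof of Theorem~\ref{second}]
Write $r=m/d$ and $\lambda d=2\mu$. We start with the given decomposition of $2\mu r^2K_n$, and split the vertices, one at a time, into $r$ vertices each. Put $g(u)=r$ if $u$ has not been split, and $g(u)=1$ if $u$ results from a splitting. We maintain a $(c_1,\dots,c_k)$-cycle decomposition of the multigraph in which vertices $u,v$ from different parts are joined by $2\mu g(u)g(v)$ edges.

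To split $w$, represent each cycle through $w$ by an edge or loop joining the two neighbours of $w$ on it. A neighbour $u$ of $w$ has degree $2\mu rg(u)$ in the resulting multigraph. Take an orientation with equal in- and out-degrees, and separate each vertex into a tail vertex and a head vertex. By de Werra's theorem, the edges can be $r$-coloured so that each colour class has degree $2\mu g(u)$ at $u$. Route the cycles of colour $j$ through the $j$th copy of $w$. After all splittings we have a $(c_1,\dots,c_k)$-cycle decomposition of $\lambda dK_{n\times r}$.

Now replace each vertex by a set of $d$ vertices, and the $\lambda d$ edges joining two vertices by the perfect matchings in a 1-factorization of $\lambda K_{d,d}$. This gives $\lambda K_{n\times m}$. The $i$th cycle becomes a 2-regular graph with $c_id$ edges. It contains all or none of each new set, and each of its cycles meets every set that it contains. Apply Lemma~\ref{merge} to the new sets in turn. Each 2-regular graph becomes a cycle when the first of its sets is treated, and remains a cycle afterwards.
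\end{proof}

For even $\mu$, it is proved in \cite{BHMS} that $\mu K_n$ has a $(c_1,\dots,c_k)$-cycle decomposition if and only if $2\le c_i\le n$ for all $i$, $\sum_i c_i=\mu\binom n2$, and $\max_i c_i+k-2\le\frac12\sum_i c_i$. The last inequality is necessary in every multigraph whose edge multiplicities are all even \cite[Lemma 3.1]{BS}. Taking $d=1$ in Theorem~\ref{second} therefore solves Problem~\ref{prob} in the following range.

\begin{cor}
Let $\lambda$ be even and $2\le c_1,\dots,c_k\le n$. Then $\lambda K_{n\times m}$ has a $(c_1,\dots,c_k)$-cycle decomposition if and only if $\sum_i c_i=\lambda m^2\binom n2$ and $\max_i c_i+k-2\le\frac12\lambda m^2\binom n2$.
\end{cor}

\end{document}
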